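\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Arc families and rational chains in a resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

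\begin{document}

\begin{abstract}
The generalized Nash problem asks when the arc family of one divisorial
valuation contains that of another. We solve its asymptotic form for every
complex variety. The family of a large multiple of $w$ lies in the family
of $v$ if and only if, on a resolution, every point of the center of $w$ is
joined to the center of $v$ by a chain of contracted rational curves.
Hence Izumi's inequality has a counterpart for arc families exactly at the
points whose fiber is rationally chain connected, for instance at all log
terminal points. For isolated singularities we determine which of these
families are cylinders. We also give a Nash component which is not
semi-algebraic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Nash \cite{nash} proposed to study a singularity through the families of
arcs passing through it. Each divisorial valuation $v$ over a variety $X$
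defines such a family, the maximal divisorial set $C_X(v)$ in the arc
space $X_\infty$. The Nash components and the fat components of contact
loci are of this form (\cite{ELM}, \cite{max}, \cite{dFEI}). So the Nash
problem and its embedded version are cases of the generalized Nash
problem: when does $C_X(v)$ contain $C_X(w)$?

Nash's original question has an affirmative answer for toric varieties
\cite{i-k} and for surfaces \cite{BP}, and a negative one in every higher
dimension (\cite{i-k}, \cite{dF}, \cite{JK}). Non-uniruled divisors
\cite{LR} and terminal valuations \cite{term} give Nash components. Less
is known about the generalized problem. For toric valuations on the affine
toric variety of a cone $\sigma$, Ishii \cite{toric} proved that the
inclusion holds exactly when $w-v\in\sigma$. Further results use other
group actions (\cite{doc}, \cite{DN}) or concern smooth surfaces
\cite{BPP}. The inclusion always implies $w\geq v$ on regular functions,
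but the converse fails even on the plane \cite{max}.

Here we allow $w$ to be replaced by a multiple, and obtain a complete
answer with no hypothesis on the singularities or on the valuations. Fix
any resolution $f:Y\to X$. We prove that $C_X(qw)\subset C_X(v)$ for some
$q$ if and only if every point of the center of $w$ on $Y$ is joined to
the center of $v$ by a chain of rational curves contracted by $f$. In that
case there is a constant $c$ such that
\[ C_X(qw)\subset C_X(mv)\qquad\text{for all } m\geq1,\ q\geq cm \]
(Theorem \ref{main}). On a log terminal variety the condition just says
that the center of $w$ on $X$ lies in that of $v$.

The necessity of the condition is an iteration of the argument of
Lejeune-Jalabert and Reguera \cite{LR}. The new part is the sufficiency.
Ishii and Koll\'ar \cite{i-k} deformed arcs along a line in an exceptional
divisor, assuming that a cohomology group of its normal bundle vanishes.
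We show that arcs of high contact can be deformed along any contracted
rational curve, even a rigid or singular one.

The criterion also settles a finiteness question. On a non-singular
variety $C_X(v)$ is a cylinder, so it is defined by finitely many
equations on jets \cite{ELM}. As noted in \cite[\S5]{toric}, a component
of a cylinder on a singular variety need not be a cylinder, and
quasi-cylinders were introduced in \cite{dFEI} as a substitute. We prove
that on a variety with isolated singularities all $C_X(v)$ are cylinders
if and only if the fibers of $f$ are rationally chain connected. Without
this condition a Nash component need not even be semi-algebraic.

We begin in \S2 with the facts we need on cylinders and maximal
divisorial sets. The deformation of arcs along a rational curve is
constructed in \S3. The criterion is proved in \S4. The applications to
cylinders and the example occupy \S5.

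All varieties are integral and quasi-projective over $\bC$, and
$n=\dim X\geq1$. A resolution is a projective birational morphism from a
non-singular variety.

\section{Basic properties of cylinders and maximal divisorial sets}

\begin{say}
Let $\psi_m:X_\infty\to X_m$ be the truncation to the $m$-jet scheme, and
put $\pi=\psi_0$. A {\it cylinder of level} $m$ is the inverse image of a
constructible subset of $X_m$. A subset of $X_\infty$ is {\it
$m$-saturated} if it is a union of fibers of $\psi_m$. A morphism of
varieties and the induced morphism of arc spaces are denoted by the same
letter.

The letter $L$ stands for an algebraically closed extension of $\bC$, and
we put $O=L[[t]]$ and $K=L((t))$. An element of $X(O)$ determines a point
of $X_\infty$, and every point arises in this way for some $L$. Closures
of sets of arcs are taken in the scheme $X_\infty$. For $a\in X(O)$ we put
\[ B(a,m)=\{b\in X(O)\mid b\equiv a \bmod t^{m+1}\}. \]
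\end{say}

\begin{lem}\label{ball}
Let $Y$ be non-singular.
\begin{enumerate}
\item[(i)] The map $\psi_m$ is open and surjective. In particular, a
closed $m$-saturated subset of $Y_\infty$ is a cylinder of level $m$.
\item[(ii)] For $a\in Y(O)$ we have
$\overline{B(a,m)}=\psi_m^{-1}\big(\overline{\{\psi_m(a)\}}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Locally on $Y_m$, the map $\psi_m$ is the projection
$Y_m\times\bA^\infty\to Y_m$. This gives (i). It also gives (ii), because
the $L$-valued points are dense in $\bA^\infty_L$.
\end{proof}

\begin{defn}
A {\it divisorial valuation} over $X$ is a valuation $v=p\val_E$, where
$p\geq1$ and $E$ is a non-singular prime divisor on a resolution
$g:Y'\to X$. Its center $g(E)$ is denoted by $c_X(v)$. Let $\Cont^p(E)$
be the set of arcs with contact order $p$ along $E$; its closure is
$\Cont^{\geq p}(E)$. The {\it maximal divisorial set} of $v$ is
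\[ C_X(v)=\overline{g(\Cont^p(E))}. \]
\end{defn}

\begin{say}\label{facts}
We use the following facts from \cite{max} and \cite[\S\S2, 3]{dFEI}; see
also \cite[\S2]{survey}. The set $C_X(v)$ is irreducible, depends only on
$v$, and is the closure of a cylinder. The order along its generic arc is
$v$. For every resolution $f:Y\to X$ we have
$C_X(v)=\overline{f(C_Y(v))}$. For a non-zero ideal $\fa$ and $p\geq1$,
every fat component of $\Cont^{\geq p}(\fa)$ is a maximal divisorial set.
Here {\it fat} means not contained in the arc space of a proper closed
subvariety.
\end{say}

On a non-singular variety we can compare these sets with balls.

\begin{lem}\label{smooth}
Let $v$ be a divisorial valuation over a non-singular variety $Y$, with
center $V$.
\begin{enumerate}
\item[(i)] If $a\in V(O)$ lies over the generic point of
$(V_\reg)_\infty$, then $C_Y(qv)\subset\overline{B(a,q-1)}$ for all
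$q\geq1$.
\item[(ii)] There is an integer $c\geq1$ such that
$B(b,cm)\subset C_Y(mv)$ for all $m\geq1$ and all $b\in V(O)$.
\end{enumerate}
\end{lem}

\begin{proof}
The generic arc of $C_Y(qv)$ starts at the generic point of $V$ and has
order at least $q$ along $V$. So its $(q-1)$-jet lies in
$(V_\reg)_{q-1}$, whose generic point is $\psi_{q-1}(a)$. Now (i) follows
from Lemma \ref{ball}.

For (ii), write $v=p\val_E$ with $E$ on $g:Y'\to Y$, and let $k$ be the
coefficient of $E$ in $K_{Y'/Y}$. Let $a'$ be an arc over the generic
point of $\Cont^{mp}(E)$. The Jacobian of $g$ has order $\tau=mpk$ along
$a'$. By Hensel's lemma,
\[ g(B(a',l))\supset B(g(a'),l+\tau)\qquad\text{for } l\geq\tau. \]
For $l=\tau+mp$ we have $B(a',l)\subset\Cont^{mp}(E)$. Thus, with
$c=(2k+1)p$, the set $C_Y(mv)$ contains $\overline{B(g(a'),cm)}$. As
$g(a')$ is the generic point of $C_Y(mv)$, the two sets are equal. Hence
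$C_Y(mv)$ is a cylinder of level $cm$.

It remains to see that $V_\infty\subset C_Y(mv)$. The set $C_Y(mv)$
contains $g(E_\infty)$. By generic smoothness of $E\to V$, the latter
contains a non-empty open subset of $V_\infty$. Finally, $V_\infty$ is
irreducible by Kolchin's theorem \cite{kln}.
\end{proof}

Next we show that the closure of a cylinder is determined by jets as long
as one stays away from the singular locus. The proof applies Tougeron's
form of the implicit function theorem to the universal arc.

\begin{lem}\label{sat}
Let $C\subset X_\infty$ be the closure of a cylinder, and let $e\geq0$.
There is an integer $M$ with the following property. If $\gamma\in C$ has
order at most $e$ along the ideal of $\Sing X$, and if
$\gamma'\in X_\infty$ satisfies $\psi_M(\gamma')=\psi_M(\gamma)$, then
$\gamma'\in C$.
\end{lem}

\begin{proof}
Let $C=\overline{C'}$, where $C'$ is a cylinder of level $m$. The
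assertion is local on $X$, so let $X\subset\bA^{n+r}$ be closed, with
ideal $I$. At each non-singular point of $X$ we can choose
$F=(F_1,\ldots,F_r)$ in $I$, an $r\times r$ minor $\delta$ of the Jacobian
matrix of $F$, and a polynomial $h$ with $hI\subset(F)$, such that
$d=\delta h$ does not vanish at the point. Finitely many of these $d$
generate an ideal containing a power of the ideal of $\Sing X$. Hence
$\ord d(\gamma)\leq e'$ for one of them, where $e'$ does not depend on
$\gamma$. Put $M=m+2e'$. For a suitable $L$ we may assume that
$\gamma\in X(O)$ and $\gamma'\in B(\gamma,M)$.

Write the Jacobian matrix as $(J_1,J_2)$ with $\det J_2=\delta$, and let
$J_2^*$ be the adjugate of $J_2$. For $x\in X$, $\xi\in\bA^n$ and
$\eta\in\bA^r$ put
\[ x'=x+t^{m+1}d(x)\,\big(\delta(x)\xi,\ \eta\big). \]
Taylor's formula gives $F(x')=t^{m+1}d(x)J_2(x)P(x,\xi,\eta)$, where
\[ P=\eta+J_2^*J_1\xi+t^{m+1}hJ_2^*Q \]
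and $Q$ is a vector of polynomials in $t,x,\xi,\eta$. By the choice of
$M$, there are $\xi_0\in O^n$ and $\eta_0\in O^r$ for which
$(x,\xi,\eta)=(\gamma,\xi_0,\eta_0)$ gives $x'=\gamma'$. As
$d(\gamma)\neq0$, we have $P(\gamma,\xi_0,\eta_0)=0$.

Write $X_\infty\otimes_\bC L=\Spec R$, and let $x\in X(R[[t]])$ be the
universal arc. By successive approximation, $P(x,\xi_0,\eta)=0$ has a
unique solution $\eta\in R[[t]]^r$, and the same holds over every
$R$-algebra. So $x'$ defines a morphism
$\theta:\Spec R\to(\bA^{n+r})_\infty$ which preserves $m$-jets and sends
$\gamma$ to $\gamma'$.

Let $U\subset\Spec R$ be the open set where $\ord d(x)\leq e'$. The series
$h(x')$ is a unit multiple of $h(x)$, so it is non-zero at each point of
$U$. Since $F(x')=0$, we get $\theta(U)\subset X_\infty$. Let $C''$ be the
inverse image of $C'$ in $U$. Then $\theta(C'')\subset C'$. The projection
$\Spec R\to X_\infty$ is open, being a base change of $\Spec L\to\Spec\bC$.
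Hence $\gamma\in\overline{C''}$, and therefore
$\gamma'=\theta(\gamma)\in C$.
\end{proof}

\begin{say}\label{stable}
For $\alpha\in X_\infty$, the integers
$(m+1)n-\dim\overline{\{\psi_m(\alpha)\}}$ are non-negative and
non-decreasing in $m$ (\cite[Lemma 4.3]{DL}). We denote their limit by
$\codim\alpha$. The point $\alpha$ is {\it stable} if
$\codim\alpha<\infty$. Such a point is fat, and by \cite{diff} this notion
agrees with that of Reguera \cite{reg}. The generic point of $C_X(v)$ is
stable (\cite{dFEI}).

Suppose that $\beta\neq\alpha$ specializes to a stable point $\alpha$.
Then $\psi_m(\beta)\neq\psi_m(\alpha)$ for large $m$. So $\beta$ is stable
and $\codim\beta<\codim\alpha$.
\end{say}

\begin{prop}[Reguera {\cite[Corollary 4.8]{reg}}]\label{csl}
Let $C\subset X_\infty$ be an irreducible closed subset, and let
$\alpha\in C$ be a stable point other than the generic point of $C$. Then
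for some $L$ there is a morphism $\Spec L[[s]]\to C$ sending the closed
point to $\alpha$ and the generic point to a point different from
$\alpha$.
\end{prop}

\section{Deformation of arcs along a contracted rational curve}

\noindent
From now on $f:Y\to X$ is a resolution.

\begin{defn}
Two arcs $a,b\in Y(O)$ are {\it directly linked} if there is a
$K$-morphism $\varphi:\bP^1_K\to Y_K$ such that $f\circ\varphi$ is
constant, $\varphi(0)=a$ and $\varphi(\infty)=b$. They are {\it linked} if
they are the two ends of a finite sequence of arcs in which consecutive
members are directly linked.
\end{defn}

This is R-equivalence in the fiber of $f$ over the $K$-valued point
$f(a)=f(b)$. A related use of R-equivalence over $K$, for deforming
sections of a fibration, is found in the work of Roth and Starr \cite{RS}.

\begin{say}\label{sigma}
Let $a\in Y(O)$, and choose \'etale coordinates $y=(y_1,\ldots,y_n)$ around
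$a(0)$. There is a unique $\sigma_a\in Y(O[[z]])$, $z=(z_1,\ldots,z_n)$,
with $\sigma_a(0)=a$ and $y(\sigma_a(z))=y(a)+z$. Substitution gives a
bijection $\sigma_a:t^{m+1}O^n\to B(a,m)$. Moreover $\sigma_a$ identifies
$K[[z]]$ with the complete local ring of $Y_K$ at $a$.

We call a power series over $K$ {\it convergent} if it converges near the
origin for the $t$-adic absolute value. This means that, for some
$\kappa$, its coefficients of degree $i$ have order at least
$-\kappa(i+1)$ for all $i$.
\end{say}

The next lemma gives one map from a smooth germ to $X$ which follows the
direction of $a$ on one axis and that of $b$ on the other. The exponent
$r$ removes all obstructions.

\begin{lem}\label{germ}
Let $X\subset\bA^N$ be closed, and let $a,b\in Y(O)$ be directly linked.
Put $\gamma=f(a)=f(b)$ and fix $\epsilon\in\bC^n$. Then there are an
integer $r\geq1$ and a vector $\Theta\in K[[u_1,u_2,z]]^N$ of convergent
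series such that
\[ \Phi=f\sigma_a(u_1^rz)+f\sigma_b(u_2^r\epsilon)-\gamma+u_1u_2\Theta \]
satisfies the equations of $X$.
\end{lem}

\begin{proof}
Let $\varphi$ link $a$ to $b$. Choose $r\geq1$ such that
\[ H^1\big(\bP^1_K,\ \varphi^*T_Y\otimes\cO(j-2)\big)=0
   \qquad\text{for all } j\geq r. \]

\noindent{\bf Step 1.} A formal solution.

Put $R=K[z]$, and let $S$ be the blow-up of $\Spec R[u_1,u_2]$ along
$(u_1,u_2)$. Let $D\simeq\bP^1_R$ be the exceptional divisor, and let
$\rho:S\to\bP^1_K$ be the morphism given by $u_2/u_1$. The strict
transforms of $\{u_2=0\}$ and $\{u_1=0\}$ are
\[ T_a=\rho^{-1}(0)=\Spec R[u_1],\qquad
   T_b=\rho^{-1}(\infty)=\Spec R[u_2]. \]
They are disjoint. Put $T=T_a\cup T_b$, and let $S_j$ be the subscheme
$jD$.

We construct compatible $K$-morphisms $\varphi_j:S_j\to Y_K$ for $j\geq r$
which restrict to $\sigma_a(u_1^rz)$ on $T_a\cap S_j$ and to
$\sigma_b(u_2^r\epsilon)$ on $T_b\cap S_j$. For $j=r$ the prescribed maps
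are the constants $a$ and $b$, so we take $\varphi_r=\varphi\circ\rho$.

Suppose that $\varphi_j$ is given. It glues with the prescribed maps to a
morphism from the closed subscheme $S_j\cup(T\cap S_{j+1})$ of $S_{j+1}$.
The ideal of this subscheme has square zero and is isomorphic to
\[ \cO_S(-jD-T)|_D\simeq\cO_{\bP^1_R}(j-2). \]
As $Y_K$ is smooth, the obstruction to extending the morphism to $S_{j+1}$
lies in $H^1(\bP^1_K,\varphi^*T_Y\otimes\cO(j-2))\otimes_KR=0$. This gives
$\varphi_{j+1}$.

We have $H^0(S_j,\cO_{S_j})=R[u_1,u_2]/(u_1,u_2)^j$. Since $X$ is affine,
the morphisms $f\circ\varphi_j$ define a point
$\hat\Phi\in X(R[[u_1,u_2]])$. It equals $f\sigma_a(u_1^rz)$ for $u_2=0$
and $f\sigma_b(u_2^r\epsilon)$ for $u_1=0$. Hence
\[ \hat\Phi-f\sigma_a(u_1^rz)-f\sigma_b(u_2^r\epsilon)+\gamma \]
is divisible by $u_1u_2$. The quotient is a formal solution $\hat\Theta$.

\noindent{\bf Step 2.} A convergent solution.

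The series $f\sigma_a(u_1^rz)$ and $f\sigma_b(u_2^r\epsilon)$ have
coefficients in $O$, so they converge. Thus the equations of $X$ become
polynomial equations for $\Theta$ with convergent coefficients. Artin's
theorem \cite[Theorem 1.2]{artin} says that, over a valued field of
characteristic zero, such a system has a convergent solution whenever it
has a formal one.
\end{proof}

\begin{thm}\label{move}
Let $a,b\in Y(O)$ be linked. Then there is an integer $c\geq1$ such that
\[ f(B(a,cm))\subset\overline{f(B(b,m))}\qquad\text{for all } m\geq1. \]
\end{thm}

\begin{proof}
The conclusion is transitive, so we may assume that $a$ and $b$ are
directly linked. Replace $X$ by an affine neighborhood of $\gamma(0)$,
where $\gamma=f(a)$. Then $Y$ is the blow-up of an ideal
$(g_0,\ldots,g_k)$ of $\bC[X]$. We may assume that $b(0)$ lies in the
chart
\[ Y^0=\Spec\bC[X][g_1/g_0,\ldots,g_k/g_0]. \]
By \ref{sigma} the series $g_0(f\sigma_b(z))$ is non-zero. Choose
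$\epsilon\in\bC^n$ at which its lowest homogeneous part does not vanish.
Take $r$, $\Theta$ and $\Phi$ as in Lemma \ref{germ}. Then
\[ G(u_2)=g_0\big(f\sigma_b(u_2^r\epsilon)\big)=\sum_iG_iu_2^i\in O[[u_2]] \]
has a non-zero coefficient $G_d$. Choose $\kappa\geq1$ such that the
coefficients of $\Theta$ of degree $i$ have order at least $-\kappa(i+1)$.
Given $m\geq1$, put
\[ l=m+\kappa+1,\qquad e=\ord G_d+dl,\qquad h=l+e. \]

Let $z\in t^{\kappa+1}O^n$, and let $s$ be a variable. The series
$\Theta(t^h,st^l,z)$ converges in $t^{-\kappa}L[s][[t]]$. Therefore
\[ \gamma_s=\Phi(t^h,st^l,z) \]
is a point of $X(L[s][[t]])$, and it defines a morphism
$\bA^1_L\to X_\infty$. Put $b_s=\sigma_b(s^rt^{rl}\epsilon)$. The formula
for $\Phi$ shows that
\[ \gamma_0=f\sigma_a(t^{rh}z),\qquad \gamma_s\equiv f(b_s)\bmod t^h. \]

For $s\in L$ we have $b_s\in B(b,m)\subset Y^0(O)$. For all but finitely
many $s\in L$,
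\[ \ord g_0(f(b_s))=\ord G(st^l)=\min_i\,(\ord G_i+il)\leq e. \]
Fix such an $s$. Since $h>e$, we have $g_0(\gamma_s)\neq0$ and
\[ (g_j/g_0)(\gamma_s)\equiv(g_j/g_0)(b_s)\bmod t^{h-e}
   \qquad(j=1,\ldots,k). \]
As $h-e=l>m$, the arc $\gamma_s$ lifts to an arc of $Y^0$ with the same
$m$-jet as $b_s$. Thus $\gamma_s\in f(B(b,m))$ for all but finitely many
$s$, and so $\gamma_0\in\overline{f(B(b,m))}$.

When $z$ varies, $\sigma_a(t^{rh}z)$ runs through $B(a,rh+\kappa)$. The
number $rh+\kappa$ is an affine function of $m$, so it is at most $cm$ for
a constant $c$.
\end{proof}

\section{The dominant relation between arc families}

\noindent
We now pass from rational curves over $K$ to rational curves over $\bC$,
and deduce the criterion.

\begin{defn}
Two closed points of $Y$ are {\it joined} if they are equal or lie on a
connected finite union of complete rational curves contracted by $f$. For
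a closed subset $V\subset Y$, let $Z(V)$ be the set of closed points
joined to a point of $V$. A fiber of $f$ is {\it rationally chain
connected} if any two of its closed points are joined.

A {\it chain over $L$ ending in $V$} is a sequence of possibly constant
morphisms $\varphi_1,\ldots,\varphi_l:\bP^1_L\to Y_L$ such that each
$f\circ\varphi_i$ is constant, $\varphi_i(\infty)=\varphi_{i+1}(0)$, and
$\varphi_l(\infty)\in V(L)$. It {\it starts} at $\varphi_1(0)$.
\end{defn}

For a closed subset $W\subset Y$, we write $W\subset Z(V)$ if all closed
points of $W$ belong to $Z(V)$.

\begin{lem}\label{chain}
Let $V,W\subset Y$ be closed subsets, with $W$ irreducible.
\begin{enumerate}
\item[(i)] $Z(V)$ is a countable union of closed subsets of $Y(\bC)$.
\item[(ii)] $W\subset Z(V)$ if and only if, for some $L$, a chain over $L$
ending in $V$ starts at a point over the generic point of $W$.
\item[(iii)] If $W\subset Z(V)$, then an arc $a\in W(O)$ over the generic
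point of $(W_\reg)_\infty$ is linked to an arc $b\in V(O)$.
\end{enumerate}
\end{lem}

\begin{proof}
The chains ending in $V$ are parametrized by countably many varieties
$H_j$, locally closed in products of $\operatorname{Hom}(\bP^1,Y)$. Let
$\ev:H_j\to Y$ give the starting point. Then $Z(V)$ is the union of the
sets $\ev(H_j(\bC))$.

In a projective family, a connected union of rational curves specializes
to a connected union of rational curves (see \cite[II.2]{kol}). Since $f$
is projective and $V$ is closed, it follows that
$\overline{\ev(H_j)}\subset Z(V)$. This proves (i). As $\bC$ is
uncountable, it also shows that $W\subset Z(V)$ if and only if an
irreducible subvariety $H$ of some $H_j$ is mapped dominantly to $W$. This
is a restatement of (ii).

For (iii), shrink $H$ so that $H\to W_\reg$ is smooth. The point $a(0)$
lies over the generic point of $W$, so it lifts to $H(L)$. By smoothness
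$a$ lifts to $H(O)$. The corresponding chain over $O$ links $a$ to an arc
of $V$.
\end{proof}

The next proposition extends the argument of \cite{LR}.

\begin{prop}\label{nec}
Let $v$ be a divisorial valuation with center $V$ on $Y$. Let
$\alpha\in C_X(v)$ be a stable point, $\tilde\alpha$ its lift to $Y$, and
$W_\alpha$ the closure of $\tilde\alpha(0)$. Then $W_\alpha\subset Z(V)$.
\end{prop}

\begin{proof}
The lift exists and is unique because $\alpha$ is fat. We use induction on
$\codim\alpha$. If $\alpha$ is the generic point of $C_X(v)$, then
$W_\alpha=V$.

Otherwise Proposition \ref{csl} gives a morphism $S=\Spec L[[s,t]]\to X$
whose special arc is $\alpha$ and whose generic arc $\beta\in C_X(v)$
differs from $\alpha$. By \ref{stable} and the induction hypothesis,
$W_\beta\subset Z(V)$. Since $\alpha$ is fat, the morphism lifts to a
rational map from $S$ to $Y$. Blowing up closed points, we obtain
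$S'\to S$ and a morphism $S'\to Y$.

The fiber of $S'$ over the closed point of $S$ is a point or a tree of
projective lines over $L$, and its image in $Y$ is contracted by $f$. It
meets the strict transform of $\{s=0\}$ in a point which is mapped to
$\tilde\alpha(0)$. It also meets the strict transform of $\{t=0\}$. The
latter curve is mapped into $W_\beta$, because its generic point is mapped
to $\tilde\beta(0)$. So there is a chain over $L$ which starts at
$\tilde\alpha(0)$ and ends in $W_\beta$. By Lemma \ref{chain} (ii),
$W_\alpha\subset Z(W_\beta)\subset Z(V)$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a variety and $f:Y\to X$ any resolution. Let $v$ and $w$ be
divisorial valuations over $X$, with centers $V$ and $W$ on $Y$. The
following conditions are equivalent:
\begin{enumerate}
\item[(i)] $C_X(qw)\subset C_X(v)$ for some $q\geq1$;
\item[(ii)] there is a constant $c$ such that $C_X(qw)\subset C_X(mv)$ for
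all $m\geq1$ and $q\geq cm$;
\item[(iii)] every closed point of $W$ is joined to a point of $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (i). If (i) holds, we apply Proposition \ref{nec} to
the generic point of $C_X(qw)$ and obtain (iii).

Assume (iii), and take $a$ and $b$ as in Lemma \ref{chain} (iii). Let
$c_1$ be the constant of Theorem \ref{move} for $a$ and $b$. Let $c_2$ be
the constant of Lemma \ref{smooth} (ii) for $v$. For $q>c_1c_2m$, Lemma
\ref{smooth} (i) gives the first of the inclusions
\[ C_X(qw)\subset\overline{f(B(a,c_1c_2m))}
   \subset\overline{f(B(b,c_2m))}\subset C_X(mv). \]
Hence (ii) holds with $c=c_1c_2+1$.
\end{proof}

For a closed point $y\in Y$ let $\ord_y$ be the order of vanishing at $y$.
It is a divisorial valuation with center $y$.

Izumi's theorem (\cite{izumi}, \cite{rees}) says that two divisorial
valuations $v,w$ centered at the same normal point satisfy $cw\geq v$ on
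its local ring, for some $c$. We can now say when this inequality comes
from an inclusion of arc families.

\begin{cor}\label{izumi}
For a closed point $x\in X$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $f^{-1}(x)$ is rationally chain connected;
\item[(ii)] for all $v,w$ with $c_X(w)=\{x\}\subset c_X(v)$, there is $c$
such that $C_X(qw)\subset C_X(mv)$ whenever $q\geq cm$;
\item[(iii)] for all $v,v'$ with center $x$, the intersection
$C_X(v)\cap C_X(v')$ contains a maximal divisorial set.
\end{enumerate}
\end{cor}

\begin{proof}
In (ii), the center of $w$ on $Y$ lies in $f^{-1}(x)$ and that of $v$
meets $f^{-1}(x)$. So (i) implies (ii) by Theorem \ref{main}, and (ii)
clearly implies (iii). Assume (iii), and take $v=\ord_y$ and
$v'=\ord_{y'}$ for $y,y'\in f^{-1}(x)$. If $C_X(w)$ lies in the
intersection, then any closed point of the center of $w$ on $Y$ is joined
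to both $y$ and $y'$.
\end{proof}

\begin{cor}\label{klt}
Suppose that $(X,\Delta)$ is divisorially log terminal for some boundary
$\Delta$. Then the conditions of Theorem \ref{main} hold if and only if
$c_X(w)\subset c_X(v)$.
\end{cor}

\begin{proof}
The fibers of $f$ are connected since $X$ is normal. By a theorem of Hacon
and McKernan \cite{HM}, they are rationally chain connected. Hence $Z(V)$
is the set of closed points of $f^{-1}(c_X(v))$.
\end{proof}

\begin{exmp}
Let $X$ be the affine toric variety of a cone $\sigma$, and let $v,w$ be
non-zero lattice points of $\sigma$. By \cite{toric} and \cite{max},
$C_X(qw)\subset C_X(mv)$ means that $qw-mv\in\sigma$. This holds for large
$q/m$ exactly when $v$ lies in the smallest face containing $w$, that is,
when $c_X(w)\subset c_X(v)$. Corollary \ref{klt} extends this statement to
all divisorial valuations on all log terminal varieties.
\end{exmp}

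\section{Arc families which are cylinders}

\noindent
The criterion tells us when an arc family contains all arcs of high order
at a point. For isolated singularities this is the only condition needed
for the family to be a cylinder. In this section $v$ is a divisorial
valuation with center $V$ on $Y$.

\begin{prop}\label{deep}
Let $x\in X$ be a closed point with $f^{-1}(x)\subset Z(V)$. There is a
constant $c$ such that, for all $m\geq1$, the set $C_X(mv)$ contains every
arc which has order at least $cm$ along $\fm_x$ and does not lie in
$\Sing X$.
\end{prop}

\begin{proof}
Take a resolution $f':Y'\to X$ which is an isomorphism outside
$\Sing X\cup\{x\}$, such that $\fm_x\cO_{Y'}$ defines a divisor
$\sum r_iF_i$ with non-singular components $F_i$. The center of
$\val_{F_i}$ on $Y$ lies in $f^{-1}(x)$. By Theorem \ref{main} there is an
integer $c_0$ with
\[ f'\big(\Cont^{\geq c_0m}(F_i)\big)\subset C_X(mv) \]
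for all $i$ and $m$. Put $c=c_0\sum r_i$. An arc as in the statement lifts
to $Y'$: this is clear for the constant arc at $x$, and follows from
properness for the others. The lift has order at least $c_0m$ along some
$F_i$.
\end{proof}

\begin{thm}\label{cyl}
Let $X$ have only isolated singularities. Then $C_X(v)$ is a cylinder if
and only if $f^{-1}(x)\subset Z(V)$ for every singular point
$x\in c_X(v)$.
\end{thm}

\begin{proof}
Put $C=C_X(v)$. Every arc of $C$ starts in $c_X(v)$. By Lemma \ref{smooth}
(ii), $C$ contains the constant arc at each closed point of $c_X(v)$.

Suppose that $C$ is a cylinder of level $m$, and let $x\in c_X(v)$ be a
closed point. Then $C$ contains all arcs of order greater than $m$ along
$\fm_x$. Hence it contains $C_X((m+1)\ord_y)$ for every closed point
$y\in f^{-1}(x)$. By Theorem \ref{main}, $y\in Z(V)$.

Conversely, assume the condition. By Proposition \ref{deep} there is $e$
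such that $C\supset\Cont^{\geq e+1}(\fm_x)$ for every singular point
$x\in c_X(v)$. The remaining arcs of $C$ have order at most $e$ along the
ideal of $\Sing X$. So by \ref{facts} and Lemma \ref{sat}, $C$ is
$M$-saturated for some $M\geq e$.

Let $f':Y'\to X$ be a resolution which is an isomorphism over $X_\reg$. As
the singularities are isolated, $Y'_\infty\to X_\infty$ is surjective. The
inverse image of $C$ is closed and $M$-saturated. By Lemma \ref{ball} it
equals $\psi_M^{-1}(\Sigma)$ for a closed subset $\Sigma\subset Y'_M$. Then
$\psi_M(C)$ is the image of $\Sigma$ in $X_M$, which is constructible.
Thus $C=\psi_M^{-1}(\psi_M(C))$ is a cylinder.
\end{proof}

\begin{cor}\label{all}
Let $X$ have only isolated singularities. All maximal divisorial sets of
$X$ are cylinders if and only if $f^{-1}(x)$ is rationally chain connected
for every singular point $x$. In that case every irreducible component of
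$\Cont^{\geq p}(\fa)$ is a cylinder, for every non-zero ideal $\fa$ and
every $p\geq1$. In particular, so is every Nash component.
\end{cor}

\begin{proof}
The condition is sufficient by Theorem \ref{cyl}. To see that it is
necessary, apply the theorem to $v=\ord_y$ for each closed point
$y\in f^{-1}(x)$.

With $f'$ as in the last proof, $\Cont^{\geq p}(\fa)$ is the image of a
closed cylinder in $Y'_\infty$. So its components are fat, and they are
maximal divisorial sets by \ref{facts}.
\end{proof}

\begin{rem}
Corollary \ref{all} applies to isolated log terminal singularities of any
dimension, by \cite{HM}. It also applies to normal surface singularities
whose exceptional curves are all rational, such as rational singularities
and cusps. For each Nash component $C$ of these singularities, the series
$\sum_m[\psi_m(C)]T^m$ is therefore rational, by the theorem of Denef and
Loeser on semi-algebraic sets \cite{DL}.

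Our results have two limits. They do not determine the least $q$ in
Theorem \ref{main}, so they do not decide the case $q=1$. Also, unlike
Theorem \ref{main}, Theorem \ref{cyl} is proved only for isolated
singularities.
\end{rem}

Lastly we consider the semi-algebraic sets of \cite{DL}, which form a much
larger class than the cylinders. We need only two facts. The $\bC$-valued
arcs of a semi-algebraic set form a set definable in $\bC((t))$, in the
language of valued fields with an angular component. By Pas's quantifier
elimination \cite{pas}, a subset of a power of the residue field $\bC$
which is definable in this structure is constructible.

\begin{prop}\label{semi}
If $C_X(v)$ is semi-algebraic, then $Z(V)$ is closed in $Y(\bC)$.
\end{prop}

\begin{proof}
Let $A\subset Y_\infty$ be the inverse image of $C_X(v)$. It is closed and
semi-algebraic. Put
\[ Z'=\{a(0)\mid a\in Y(\bC[[t]]),\ B(a,m)\subset A\text{ for some } m\}. \]
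This set is definable, hence constructible. We claim that $Z'=Z(V)$.

If $y\in Z(V)$, then $C_Y(q\ord_y)\subset A$ for some $q$ by Theorem
\ref{main}. Hence $y\in Z'$ by Lemma \ref{smooth} (ii).

Conversely, let $B(a,m)\subset A$ and $y=a(0)$. Let $\Sigma$ be the set of
points of $Y_m$ whose fiber under $\psi_m$ lies in $A$. By Lemma
\ref{ball}, $\Sigma$ is closed and contains $\psi_m(a)$. Like $A$, it is
invariant under the substitutions $t\mapsto\lambda t$ for
$\lambda\in\bC^*$. Letting $\lambda$ tend to $0$, we see that $\Sigma$
contains the constant jet at $y$. So $C_Y((m+1)\ord_y)\subset A$, and
$y\in Z(V)$ by Theorem \ref{main}.

Thus $Z(V)$ is constructible. It is also a countable union of closed sets,
by Lemma \ref{chain}. As $\bC$ is uncountable, it is closed.
\end{proof}

\begin{exmp}
Let $Q_1,Q_2,G$ be general forms of degrees $4,4,9$ in four variables, and
consider the hypersurface
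\[ Q_1Q_2+G=0 \]
in $\bA^4$. We show that it has an isolated singularity at the origin, and
that one of its Nash components is not semi-algebraic.

In a chart of the blow-up of the origin, with exceptional coordinate $u$,
the strict transform is $Q_1Q_2+uG=0$. Its exceptional divisor is the
union of the two K3 surfaces $S_i=\{Q_i=0\}\subset\bP^3$. Its singular
points on this divisor are the points $u=Q_1=Q_2=G=0$, and they are
ordinary double points. So the origin is an isolated singularity. Let $X$
be a neighborhood of it with no other singular point.

Blowing up the double points gives a resolution $f:Y\to X$. The fiber
$f^{-1}(0)$ consists of the strict transforms $E_1,E_2$ of $S_1,S_2$ and of
non-singular quadric surfaces, each of which meets $E_1$. The set
$\pi^{-1}(0)$ is the union of the sets $C_X(\val_F)$, where $F$ runs
through these components. If $C_X(\val_{E_1})\subset C_X(\val_F)$ for some
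$F\neq E_1$, then $E_1$ is covered by rational curves by Theorem
\ref{main}. This is impossible, so $C_X(\val_{E_1})$ is a Nash component.

The surface $S_2$ contains infinitely many rational curves, as every
complex projective K3 surface does (\cite{CGL}). Each of them meets the
ample curve $S_1\cap S_2$. So its strict transform meets $E_1$ or one of
the quadrics, and lies in $Z(E_1)$. Hence $Z(E_1)\cap E_2$ is dense in
$E_2$.

On the other hand, $E_2$ is not uniruled. A very general point of $E_2$
therefore lies on no rational curve of $E_2$ and on no other component of
the fiber, so it is not in $Z(E_1)$. Thus $Z(E_1)$ is not closed. By
Proposition \ref{semi}, the Nash component $C_X(\val_{E_1})$ is not
semi-algebraic.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{artin} M. Artin, {\it On the solutions of analytic equations},
Invent. Math. 5 (1968).

\bibitem{CGL} X. Chen, F. Gounelas and C. Liedtke, {\it Curves on K3
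surfaces}, Duke Math. J. 171 (2022).

\bibitem{dF} T. de Fernex, {\it Three-dimensional counter-examples to the
Nash problem}, Compos. Math. 149 (2013).

\bibitem{survey} T. de Fernex, {\it The space of arcs of an algebraic
variety}, arXiv:1604.02728.

\bibitem{term} T. de Fernex and R. Docampo, {\it Terminal valuations and
the Nash problem}, Invent. Math. 203 (2016).

\bibitem{diff} T. de Fernex and R. Docampo, {\it Differentials on the arc
space}, Duke Math. J. 169 (2020).

\bibitem{dFEI} T. de Fernex, L. Ein and S. Ishii, {\it Divisorial
valuations via arcs}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem{DL} J. Denef and F. Loeser, {\it Germs of arcs on singular
algebraic varieties and motivic integration}, Invent. Math. 135 (1999).

\bibitem{doc} R. Docampo, {\it Arcs on determinantal varieties}, Trans.
Amer. Math. Soc. 365 (2013).

\bibitem{DN} R. Docampo and A. Nigro, {\it The arc space of the
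Grassmannian}, Adv. Math. 306 (2017).

\bibitem{ELM} L. Ein, R. Lazarsfeld and M. Musta\c{t}\u{a}, {\it Contact
loci in arc spaces}, Compos. Math. 140 (2004).

\bibitem{BP} J. Fern\'andez de Bobadilla and M. Pe Pereira, {\it The Nash
problem for surfaces}, Ann. of Math. 176 (2012).

\bibitem{BPP} J. Fern\'andez de Bobadilla, M. Pe Pereira and
P. Popescu-Pampu, {\it On the generalized Nash problem for smooth germs
and adjacencies of curve singularities}, Adv. Math. 320 (2017).

\bibitem{HM} C. Hacon and J. McKernan, {\it On Shokurov's rational
connectedness conjecture}, Duke Math. J. 138 (2007).

\bibitem{toric} S. Ishii, {\it The arc space of a toric variety},
J. Algebra 278 (2004).

\bibitem{max} S. Ishii, {\it Maximal divisorial sets in arc spaces}, Adv.
Stud. Pure Math. 50 (2008).

\bibitem{i-k} S. Ishii and J. Koll\'ar, {\it The Nash problem on arc
families of singularities}, Duke Math. J. 120 (2003).

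\bibitem{izumi} S. Izumi, {\it A measure of integrity for local analytic
algebras}, Publ. Res. Inst. Math. Sci. 21 (1985).

\bibitem{JK} J. Johnson and J. Koll\'ar, {\it Arc spaces of $cA$-type
singularities}, J. Singul. 7 (2013).

\bibitem{kln} E. Kolchin, {\it Differential algebra and algebraic groups},
Academic Press, 1973.

\bibitem{kol} J. Koll\'ar, {\it Rational curves on algebraic varieties},
Springer, 1996.

\bibitem{LR} M. Lejeune-Jalabert and A. Reguera, {\it Exceptional divisors
that are not uniruled belong to the image of the Nash map}, J. Inst. Math.
Jussieu 11 (2012).

\bibitem{nash} J. Nash, {\it Arc structure of singularities}, Duke Math.
J. 81 (1995).

\bibitem{pas} J. Pas, {\it Uniform $p$-adic cell decomposition and local
zeta functions}, J. Reine Angew. Math. 399 (1989).

\bibitem{rees} D. Rees, {\it Izumi's theorem}, in: Commutative algebra,
Math. Sci. Res. Inst. Publ. 15, Springer, 1989.

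\bibitem{reg} A. Reguera, {\it A curve selection lemma in spaces of arcs
and the image of the Nash map}, Compos. Math. 142 (2006); corrigendum,
ibid. 157 (2021).

\bibitem{RS} M. Roth and J. Starr, {\it Weak approximation and
R-equivalence over function fields of curves}, preprint, 2009.

\end{thebibliography}

\end{document}
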